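\documentclass[onecolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\gc}{g_{\mathrm c}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Critical interaction of Bose-Einstein condensates in tilted modulated lattices at all non-integer resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a condensate in a tilted, periodically modulated lattice has a nonzero critical interaction $\gc$, for every non-integer ratio $l$ of the force to the modulation frequency $\omega$.
For $l=r/s$ in lowest terms, $\gc$ lies between $\omega/4s$ and $C\omega/s$. Outside a countable set of modulation amplitudes we find the exact limit of $s\gc$ as $r/s$ approaches an irrational number.
For every irrational $l$, every nonzero amplitude and every frequency, $\gc=0$, and the stable interaction strengths form a set of Hausdorff dimension zero.
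Thus $\gc(l)$ is continuous at the irrational ratios and discontinuous at the rational ones, like Thomae's function.
The results are proved for the full Bogoliubov-de Gennes equations, with no high-frequency approximation and no Diophantine or genericity condition on $l$.
\end{abstract}

\maketitle

\section{Introduction}

A condensate moving through an optical lattice can be destroyed by exponentially growing Bogoliubov excitations. The threshold for this instability has been computed for a constant force~\cite{Zheng,Kolovsky} and for a periodic force~\cite{Creffield,Lellouch17}. Hui, Xu and Li~\cite{Hui} combined a constant force $d$ with a modulation $K\cos\omega t$ and mapped the critical interaction $\gc$ numerically. For non-integer $l=d/\omega$ they found peaks at half-integer $l$, separated by regions with no visible dependence on $K$. Integer resonances were later treated perturbatively~\cite{Lellouch18}. Cruickshank \emph{et al.}~\cite{Cruickshank} measured the instability on and off resonance and compared it with calculations at rational $l$. Quasiperiodic driving of condensates has also been studied in another model~\cite{Zhang}. These works do not determine $\gc$ as a function of real $l$.

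For irrational $l$ the resonances are dense, and the difficulty is to show that they produce instability intervals of nonzero width. This is a gap-opening problem. For quasiperiodic Schr\"odinger operators, gaps are known to open for generic small potentials at Diophantine frequencies~\cite{Puig}, for typical potentials at all frequencies~\cite{Wang}, and for Type~I or supercritical operators~\cite{Ge}. Analyticity alone is not expected to suffice: Argentieri and Avila have announced analytic examples in which a whole interval has no gaps (see Ref.~\cite{Wang}). Our equation is a single explicit one, to which those theorems do not apply.

We show that the gaps do open, for every irrational $l$ and every $K\ne0$. If weak interactions were stable, analyticity would carry this stability to very large values of the hopping, where stationary phase exhibits an unstable mode. Analytic continuation of resonance tongues was used to open gaps in Ref.~\cite{Puig}, by means of a convergent KAM scheme. We replace that scheme by an approximate normal form and a continuation lemma, which removes all arithmetic conditions.

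Section~\ref{sec:model} introduces the equations. Section~\ref{sec:quasi} studies the excitation quasienergy for irrational $l$. Section~\ref{sec:stab} states and proves the results, first for rational and then for irrational $l$. Section~\ref{sec:sum} is a summary.

\section{Model and method}\label{sec:model}

We use the mean-field equations of Ref.~\cite{Hui} on the infinite lattice,
\begin{equation}
i\dot\psi_m=-J(\psi_{m+1}+\psi_{m-1})+g|\psi_m|^2\psi_m+(d+K\cos\omega t)\,m\psi_m ,
\end{equation}
with $J>0$. We put $\kappa=K/\omega$ and choose units with $\omega=1$. Throughout, $l\notin\mathbb Z$ and $\kappa\neq0$.

Let $\psi_m^0(t)$ be the solution with $\psi^0_m(0)=1$, and write $\psi_m=\psi^0_m(1+ue^{iqm}+v^*e^{-iqm})$. Linearizing and removing a phase common to $u$ and $v$ gives
\begin{equation}\label{bdg}
i\frac{d}{dt}\binom uv=\begin{pmatrix}ac+g&g\\-g&-ac-g\end{pmatrix}\binom uv,
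\qquad a=4J\sin^2\frac q2 .
\end{equation}
Here $c(\theta)=\cos(\theta_1+\kappa\sin\theta_2)$ is evaluated along $\theta=\Omega t$, with $\Omega=(l,1)$. A mode $q$ is \emph{unstable} if Eq.~(\ref{bdg}) has an exponentially growing solution. The critical interaction $\gc$ is the infimum of the $g>0$ for which some mode is unstable.

We write $\av{\cdot}$ for the average over the torus $(\mathbb R/2\pi\mathbb Z)^2$, $\hat f_k$ for Fourier coefficients, and $\partial=\Omega\cdot\nabla$. Let $G$ be the unique $2\pi$-periodic solution of
\begin{equation}\label{G}
G'+i(l+\kappa\cos\tau)G=1 .
\end{equation}
The entire function
\begin{equation}
\Phi(\theta)=\Re\big[e^{i(\theta_1+\kappa\sin\theta_2)}G(\theta_2)\big]
=\sum_m\mathcal J_m(\kappa)\frac{\sin(\theta_1+m\theta_2)}{l+m}
\end{equation}
satisfies $\partial\Phi=c$ and changes sign under $\theta_1\to\theta_1+\pi$. On the two curves $\theta_1+\kappa\sin\theta_2=\pm\pi/2$, which make up the zero set of $c$,
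\begin{equation}\label{curves}
\Phi=\mp\Im G(\theta_2),\qquad \partial_{\theta_1}\Phi=\mp\Re G(\theta_2).
\end{equation}

The zeros of $G$ are simple, by Eq.~(\ref{G}). Moreover, \emph{none of $\Re G$, $\Im G$, $|G|^2$ is constant.} Indeed,
\[
(|G|^2)'=2\Re G,\qquad (\Im G)'=-(l+\kappa\cos\tau)\Re G ,
\]
so constancy of any one of them forces $\Re G\equiv0$. Then $\Im G$ is constant and $(l+\kappa\cos\tau)\Im G=-1$, which is impossible for $\kappa\ne0$.

As in Ref.~\cite{Kolovsky}, we remove the hopping term. The vector $U=(e^{ia\Phi}u,e^{-ia\Phi}v)$ obeys
\begin{equation}\label{rot}
i\dot U=g\begin{pmatrix}1&E\\-E^{-1}&-1\end{pmatrix}U,\qquad E=e^{2ia\Phi}.
\end{equation}
In the variables $Z=(U_1+U_2,-iU_1+iU_2)$ this is the real system
\begin{equation}\label{real}
\dot Z=2g\,\mathsf S\,\mathbf e\mathbf e^TZ,\qquad
\mathsf S=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mathbf e=\binom{\cos a\Phi}{\sin a\Phi}.
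\end{equation}
Define
\begin{equation}\label{beta}
\beta(a)=\av E=\frac1{2\pi}\int_0^{2\pi}\mathcal J_0(2a|G(\tau)|)\,d\tau,\qquad
\zeta(a)=\sqrt{1-\beta(a)^2}.
\end{equation}
A constant diagonal change of variables turns Eq.~(\ref{real}) into
\begin{equation}\label{norm}
\dot Z=\lambda\,\mathsf S\,\xi\xi^TZ,\qquad \lambda=g\zeta(a),\qquad
\xi=\sqrt2\left(\frac{\cos a\Phi}{\sqrt{1+\beta}},\frac{\sin a\Phi}{\sqrt{1-\beta}}\right)^{T},
\end{equation}
with $\av{\xi\xi^T}=I$.

For real $a\neq0$ we have $|\beta|<1$. Also $\beta\to0$ as $a\to\pm\infty$, $1-\beta\sim2a^2\av{\Phi^2}$ as $a\to0$, and $\beta$ is bounded for $|\Im a|\le1$. Take the branches of $\sqrt{1-\beta}$ and $\zeta$ that are odd in $a$. Then $\xi$ is even, holomorphic and bounded in a strip $|\Im a|<\sigma$ with some $\sigma<1/2$. For real $a$, including $a=0$, its direction is not constant on any time interval.

In the complex basis used for $U$, Eq.~(\ref{norm}) reads
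\begin{equation}\label{P}
i\dot U=\lambda(\sigma_3+P)U,\qquad \operatorname{tr}P=0,\qquad\av P=0 .
\end{equation}
For $|\Re a|\ge1$ the entries of $P$ are combinations of $E^{\pm1}-\beta$ with bounded coefficients.

\section{Quasienergy}\label{sec:quasi}

In this section $l$ is irrational, and $a$ and $\lambda$ are independent complex parameters with $|\Im a|<\sigma$. The letters $C$ and $\delta$ denote positive constants whose values may change from line to line.

\subsection{Growth rate}

There is no Floquet matrix now. The imaginary part of the quasienergy is replaced by the growth rate
\[
\Gamma(a,\lambda)=\lim_{t\to\infty}t^{-1}\av{\ln\|\mathcal U(t,\theta)\|},
\]
where $\mathcal U$ is the propagator of Eq.~(\ref{norm}) along $\theta+\Omega t$. The function $\Gamma$ is plurisubharmonic, being a decreasing limit of such functions along $t=2^n$. It satisfies $0\le\Gamma\le C|\lambda|$ and $\Gamma(\bar a,\bar\lambda)=\Gamma(a,\lambda)$. It is even in $a$. It is also even in $\lambda$, as one sees by shifting $\theta_1$ by $\pi$ and changing the sign of $Z_2$.

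Call $(a,\lambda)$ \emph{hyperbolic} if Eq.~(\ref{norm}) has an exponential dichotomy. The hyperbolic set is open, and $\Gamma$ is pluriharmonic on it~\cite{Avila}. A standard sufficient condition is that an indefinite Hermitian form increase strictly over a fixed time step, for all $\theta$. We need three facts.

(H1) \emph{The point $(a,\lambda)$ is hyperbolic if $a$ is real and $\Im\lambda\ne0$.} For $\dot Z=\mathsf SHZ$ with $H$ complex symmetric,
\begin{equation}\label{form}
\frac{d}{dt}(iZ^\dagger\mathsf SZ)=2Z^\dagger(\Im H)Z .
\end{equation}
Here the right side is $2\Im\lambda\,|\xi^TZ|^2$. It cannot vanish on a time interval, since $Z$ would then be constant while $\xi$ turns.

(H2) \emph{For small $|a|$ and $|\lambda|$, the point is hyperbolic if $|\Im\lambda|>C|\lambda||\Im a|$.} The propagator over unit time is $\exp(\mathsf SH)$. The matrix $H$ is symmetric, holomorphic in the parameters, real when they are real, and equal to $\lambda\int_0^1\xi\xi^Tdt+O(\lambda^2)$. Hence
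\[
\Im H=\Im\lambda\left[\int_0^1\xi\xi^T\big|_{\Re a}\,dt+O(\lambda)\right]+O(|\lambda||\Im a|).
\]
This matrix is definite, and Eq.~(\ref{form}) applies.

(H3) \emph{For small $|a|$ and $|\lambda|$, the point is hyperbolic if $\Gamma>0$.} We use two theorems of Avila~\cite{Avila} on analytic $SL(2,\mathbb C)$ cocycles over an irrational rotation. Under the shift $\theta_1\to\theta_1+iy$, the Lyapunov exponent is a convex function of $y$ with integer slopes. If it is affine near $y=0$ and positive at $0$, the cocycle is hyperbolic. For the propagator over time $2\pi$ the exponent lies in $[0,C|\lambda|]$ when $|y|\le1$, so its slopes near $0$ vanish.

\subsection{Continuation of stability}

The next lemma combines Schwarz reflection, used as in Kotani theory~\cite{Kotani}, with the classical argument for separate analyticity~\cite{Siciak}. Its role is similar to that of the double-cone theorem~\cite{Vladimirov}.

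\begin{lemma}\label{cont}
Let $D'\Subset D$ be concentric discs with real center. Let $F\subset D'\cap\mathbb R$ be compact and of positive logarithmic capacity. There is $\epsilon\in(0,1/4)$, depending only on $D,D',F$, with the following property.

Let $\Psi(x,y)=\Psi(\bar x,\bar y)\ge0$ be bounded and plurisubharmonic on $D\times\{|y|<4\}$. Suppose that
\begin{enumerate}
\item[(a)] $\Psi$ is pluriharmonic for $\Im y>\epsilon$;
\item[(b)] for real $x$, $\Psi$ is harmonic in $y$ for $\Im y>0$;
\item[(c)] $\Psi(x,y)=0$ for all real $y$ and all $x$ in a dense subset of $F$.
\end{enumerate}
Then $\Psi=\Im w$ for $\Im y>\epsilon$, where $w$ extends holomorphically to $D'\times\{|y-i|<1+2\epsilon\}$ and is real at real points. For real $x\in D'$ and $|y|<2\epsilon$ we have $\Psi=|\Im w|$. In particular, $\Psi=0$ at the real points of this set.
\end{lemma}

\begin{proof}
By (a), $\Psi=\Im w$ with $w=\sum_nw_n(x)(y-i)^n$. For $n\geq1$ and $x\in D$ we have $|w_n(x)|\le C(1-\epsilon)^{-n}$.

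For $x$ as in (c), upper semicontinuity shows that $\Psi(x,y)\to0$ as $y$ approaches the real axis. By (b) and reflection, $w(x,\cdot)$ extends to $|y|<4$ with bounded imaginary part. Thus $|w_n(x)|\le C3^{-n}$, and by continuity this holds on all of $F$.

The two-constants theorem~\cite{Ransford} gives $\varpi>0$, depending only on $D,D',F$, such that
\[
|w_n(x)|\le C\big[3^{\varpi}(1-\epsilon)^{1-\varpi}\big]^{-n},\qquad x\in D'.
\]
Choose $\epsilon$ so that the bracket exceeds $1+2\epsilon$. This gives the extension.

At real points $\Im w$ is real analytic and vanishes for $x\in F$, so it vanishes identically. For real $x$, (b) and the symmetry of $\Psi$ give $\Psi=|\Im w|$ off the real $y$ axis. The sub-mean-value inequality then gives $\Psi=0$ on the axis.
\end{proof}

\subsection{Scales and Fourier coefficients}

Write $|k|=|k_1|+|k_2|$. The following lemma is our only arithmetic input, and it holds for every irrational $l$.

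\begin{lemma}\label{scale}
There are $k_*\in\mathbb Z^2$ with arbitrarily large $Q=|k_*|$ such that $\nu=|k_*\cdot\Omega|\le C/Q$ and
\begin{equation}\label{div}
|k\cdot\Omega|\ge\nu\min\{(Q/|k|)^{1/2},(Q/|k|)^2\}\qquad\text{for }0<|k|\le Q^{5/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N_0+1$ be a large continued-fraction denominator of $l$. Then $|k\cdot\Omega|\ge1/(CN_0)$ for $0<|k|\le N_0$. Put $R_0=\sqrt{N_0}$ and $\phi(x)=\max(x^{1/2},x^2)$. Let $k_*$ minimize $|k\cdot\Omega|\,\phi(|k|/R_0)$ over $0<|k|\le N_0$.

Dirichlet's theorem at scale $R_0$ gives $\nu\phi(Q/R_0)\le C/R_0$. It follows that $\nu\le CR_0^{-1/2}$, so $Q\to\infty$. It also follows that $Q\le CN_0^{3/4}$, so $Q^{5/4}\le N_0$. Minimality now gives Eq.~(\ref{div}). That inequality and Dirichlet's theorem at scale $Q$ give $\nu\le C/Q$.
\end{proof}

Fix such a $k_*=(n,n')$ with $n>0$. Then $n$ is comparable to $Q$, and $k_*/n\to(1,-l)$. From now on all constants are independent of $Q$, and $Q$ is large. Put
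\[
N=Q\ln^2Q,\qquad \gamma=\frac{\nu}{4\ln^4Q}.
\]
By Eq.~(\ref{div}), the numbers $k\cdot\Omega$ with $|k|\le N$ are at least $\gamma$ apart. We use the norms
\[
\|f\|=\sum_k|\hat f_k|e^{|k|/Q},\qquad |f|_*=\sup_k|\hat f_k|e^{|k|/Q},
\]
which satisfy $\|ff'\|\le\|f\|\|f'\|$ and $|ff'|_*\le|f|_*\|f'\|$. If $|f|_*\le C$, the modes with $|k|>N$ contribute $O(Q^{-\infty})$ to $f$ on the real torus. This notation means smaller than every power of $1/Q$.

\begin{lemma}\label{four}
(i) For $1\le|a|\le CQ$ we have $|E^{\pm1}|_*\le C|a|^{-1/3-\delta}$ if $a$ is real, and $|E^{\pm1}|_*\le C|a|^{-\delta}$ if $|\Im a|<\sigma$.

(ii) There is $M$, independent of $Q$, such that $|\hat E_{jk_*}|\ge1/(CQ)$ for some integer $1\le j\le M$ and some real $a=A$ with $Q/C\le A\le CQ$.
\end{lemma}

\begin{proof}
(i) Let $a\ge1$. Integration over $\theta_1$ gives
\[
|\hat E_k|\le\frac1{2\pi}\int_0^{2\pi}|\mathcal J_{k_1}(2a|G|)|\,d\tau .
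\]
Uniformly in the order, $|\mathcal J_m(x)|\le Cx^{-1/3}$~\cite{Landau} and $|\mathcal J_m(x)|\le C|x^2-m^2|^{-1/4}$~\cite{Krasikov}.

Where $\big||G|^2-k_1^2/4a^2\big|\ge a^{-1/3}$, the second bound gives $Ca^{-5/12}$. The remaining set has measure at most $Ca^{-2\delta}$, uniformly in $k_1$, because $|G|^2$ is analytic and not constant. The zeros of $G$ are simple, so $|G|^{-2/3}$ is integrable. By the first bound and the Cauchy-Schwarz inequality, the remaining set contributes at most $Ca^{-1/3-\delta}$.

Negative $a$ follows by symmetry. Since $\hat E_k$ is uniformly bounded for $|\Im a|\le1$, the two-constants theorem gives the bound $C|a|^{-\delta}$ in the strip. Finally, a shift of the integration contour gives $|\hat E_k|\le e^{C|a|-|k|}$. Hence the weight $e^{|k|/Q}$ changes only the constants.

(ii) Choose $h>0$ in the range of $|\Re G|$ such that $\pm h$ are regular values of $\Re G$. The equation $\nabla\Phi=h(1,-l)$ is equivalent to $c=0$ and $\partial_{\theta_1}\Phi=h$. By Eq.~(\ref{curves}) it has solutions. They are all nondegenerate, because $\nabla c\ne0$ on $c=0$ and $(\Re G)'\neq0$ at these solutions. The indices of a vector field on the torus sum to zero, so at least one solution is a saddle, with $\det\Phi''<0$.

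These solutions persist when $(1,-l)$ is replaced by $k_*/n$. For bounded $j$ and $a=jn/2h$, stationary phase gives
\[
\hat E_{jk_*}=\frac1{jn}\Big[\sum_i\mathcal A_ie^{ij\varphi_i}+O(1/n)\Big],\qquad
\mathcal A_i=\frac{h\,e^{i\pi\operatorname{sgn}\Phi''/4}}{2\pi|\det\Phi''|^{1/2}} .
\]
The real phases $\varphi_i$ and the amplitudes $\mathcal A_i$ do not depend on $j$. The amplitudes have nonzero limits as $Q\to\infty$. They are positive at saddles and purely imaginary at the other points.

By Dirichlet's theorem on simultaneous approximation, some $j\le M$ makes all $e^{ij\varphi_i}$ as close to $1$ as we need, with $M$ independent of the phases. The real part of the sum is then bounded below by a positive constant.
\end{proof}

\subsection{Normal form}

\begin{lemma}\label{nf}
Consider
\[
i\dot U=\lambda\begin{pmatrix}1+b_0&b_+\\-b_-&-1-b_0\end{pmatrix}U,
\qquad |b_0|_*,\,|b_\pm|_*\le\varepsilon\le Q^{-\delta},\qquad|\lambda|\le C\nu .
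\]
Suppose that $|k\cdot\Omega+2\lambda|\ge\gamma/4$ for all $|k|\le N$, except possibly for one specified mode $k_0$. Then a continuous change of variables on the torus, close to the identity, gives
\begin{equation}\label{nform}
i\dot V=\left[W\sigma_3+\lambda\begin{pmatrix}0&\Delta_+e^{ik_0\cdot\theta}\\-\Delta_-e^{-ik_0\cdot\theta}&0\end{pmatrix}+\mathcal E(\theta)\right]V .
\end{equation}
The constants $W$ and $\Delta_\pm$ and the error $\mathcal E$ satisfy
\[
W=\lambda[1+O(\varepsilon)],\qquad
\sup|\mathcal E|\le o(1)\,|\lambda|(|\Delta_+|+|\Delta_-|)+\nu\,O(Q^{-\infty}).
\]
If no mode is excepted, $\Delta_\pm=0$. If $k_0$ is excepted and $b_0=0$, then $\Delta_+=(\hat b_+)_{k_0}+O(\varepsilon^3\ln^{10}Q)$.

The constants depend holomorphically on the data. If $\lambda$ and $b_0$ are real and $b_-=\bar b_+$, then $W$ is real and $\Delta_-=\bar\Delta_+$.
\end{lemma}

\begin{proof}
Let $S$ be the set of modes $|k|\le N$ with the exceptional one removed. We seek functions $\mu_\pm$, with Fourier support in $\pm S$, such that the residuals
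\[
\rho_\pm=\lambda\big[b_\pm+2(1+b_0)\mu_\pm+b_\mp\mu_\pm^2\big]\mp i\partial\mu_\pm
\]
have no modes in $\pm S$. This is the fixed-point problem
\[
(\hat\mu_\pm)_k=-\frac{\lambda}{2\lambda\pm k\cdot\Omega}\,\big(b_\pm+2b_0\mu_\pm+b_\mp\mu_\pm^2\big)\hat{\ }_k ,\qquad k\in\pm S.
\]
By the $\gamma$-separation,
\[
\sum_{k\in S}\frac{|\lambda|}{|2\lambda+k\cdot\Omega|}\le\ell:=C\ln^5Q .
\]
So the multiplier maps $|\cdot|_*$ to $\|\cdot\|$ with norm at most $\ell$, and the problem is a contraction on the ball $\|\mu_\pm\|\le2\ell\varepsilon$. Its solution gives
\[
\rho_\pm=\lambda\Delta_\pm e^{\pm ik_0\cdot\theta}+\nu\,O(Q^{-\infty}),
\]
where $\Delta_\pm$ is the $\pm k_0$ coefficient of $b_\pm+2b_0\mu_\pm+b_\mp\mu_\pm^2$. This proves the estimate for $\Delta_+$.

Put $B=\left(\begin{smallmatrix}1&\mu_+\\\mu_-&1\end{smallmatrix}\right)$ and $\alpha_\pm=\lambda(1+b_0+b_\pm\mu_\mp)$. Direct substitution shows that $B^{-1}U$ evolves with the matrix
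\[
\begin{pmatrix}\alpha_+&0\\0&-\alpha_-\end{pmatrix}+B^{-1}\begin{pmatrix}0&\rho_+\\-\rho_-&0\end{pmatrix}.
\]
Its trace is $-i\partial\ln\det B$, which has mean zero. Therefore $\av{\alpha_+}-\av{\alpha_-}=O(\ell\varepsilon)\sup(|\rho_+|+|\rho_-|)$. Set $W=\av{\alpha_++\alpha_-}/2$.

Since $|\alpha_\pm-\lambda|_*\le C|\lambda|\varepsilon$, the modes $0<|k|\le N$ of $\alpha_\pm$ are removed by a diagonal transformation $\operatorname{diag}(e^{\chi_+},e^{\chi_-})$ with $\|\chi_\pm\|\le C\ell\varepsilon$. The higher modes contribute $\nu\,O(Q^{-\infty})$. This yields Eq.~(\ref{nform}). Holomorphy follows from the contraction. For real data, uniqueness gives $\mu_-=\bar\mu_+$, and the last assertion follows.
\end{proof}

\section{Dynamical stability}\label{sec:stab}

We restore $\omega$ in the statements of the theorems.

\subsection{Rational ratios}

\begin{theorem}\label{rat}
Let $K\ne0$, and let $l=r/s$ be in lowest terms with $s\ge2$.

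(i) We have
\[
\frac{\omega}{4s}\le\gc\le\frac{C\omega}{s}.
\]
For fixed $J/\omega$ and $K/\omega$, the constant $C$ is uniform for $l$ in a compact subset of $\mathbb R\setminus\mathbb Z$.

(ii) There is a countable set of values of $K/\omega$ outside which the following holds. For every irrational $l_0$,
\begin{equation}\label{limit}
\lim_{r/s\to l_0}s\,\gc(r/s)=\frac{\omega}{2\max_{0\le a\le4J/\omega}\sqrt{1-\beta(a)^2}},
\end{equation}
where $\beta$ is given by Eq.~(\ref{beta}) at $l=l_0$.
\end{theorem}

\begin{proof}
Equation~(\ref{real}) has period $T=2\pi s$. For $a,g>0$, its solutions turn clockwise with angular speed $2g(\mathbf e\cdot Z)^2/|Z|^2\le2g$. If $g<1/4s$, each solution turns through an angle strictly between $0$ and $\pi$ in one period. The Floquet matrix then has no real eigenvector, so the mode is stable. This proves the lower bound.

We recall the oscillation theory of periodic Hamiltonian systems~\cite{Yakubovich}. The unstable $g>0$ form open gaps $(g_j^-,g_j^+)$, $j\ge1$. At the edges of the $j$th gap, some solution turns through exactly $j\pi$ in one period. The gap is closed, $g_j^-=g_j^+$, precisely when the Floquet matrix there is $(-1)^jI$. The edges are two zeros of an entire function of $g$, isolated from its other zeros. Thus $(g_j^+-g_j^-)^2$ is real analytic in $a>0$ and $\kappa$. For fixed $\kappa$, the gap is therefore either closed for all $a>0$ or open except at isolated values of $a$.

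\emph{A necessary condition for closure.} Suppose that the $j$th gap is closed for all $a$, and let $a\to\infty$. The oscillating part of Eq.~(\ref{real}) averages out, so $g=g_j^\pm\to j/2s$.

Take the solution of Eq.~(\ref{rot}) with $U_1(0)=0$. The function $\mu=e^{2igt}U_1/U_2$ obeys
\[
i\dot\mu=g(f+\bar f\mu^2),\qquad f=Ee^{2igt},
\]
and closure of the gap gives $\mu(T)=0$.

Let $t_i\in[0,T)$ be the stationary points of $\Phi(\Omega t)$ of highest order $m$, with $m=2$ in the nondegenerate case. Uniformly on $[0,T]$ we have $\int_0^tf=O(a^{-1/m})$, and hence $\mu=O(a^{-1/m})$. Therefore $\int_0^Tf=O(a^{-2/m})$. On the other hand, stationary phase gives
\[
\int_0^Tf\,dt=a^{-1/m}\Big[\sum_i\mathcal A_i\,e^{2ia\Phi(\Omega t_i)}e^{ijt_i/s}+o(1)\Big],
\]
with nonzero amplitudes $\mathcal A_i$ independent of $j$. Exponentials in $a$ with distinct frequencies cannot cancel. So for every $h$,
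\begin{equation}\label{cancel}
\sum_{i:\ \Phi(\Omega t_i)=h}\mathcal A_i\,e^{ijt_i/s}=0 .
\end{equation}

\emph{Upper bound.} By Eq.~(\ref{curves}), the points in Eq.~(\ref{cancel}) correspond to distinct solutions of $\Im G(\theta_2)=\mp h$ on the two curves. Since $\Im G$ is analytic and not constant, their number is bounded by some $M'$, uniformly in $h$ and in $l$ on compact sets. The numbers $e^{it_i/s}$ are distinct. By Vandermonde's determinant, Eq.~(\ref{cancel}) cannot hold for all $j=1,\dots,M'$. Hence some gap with $j\le M'$ is open for values of $a$ arbitrarily close to $4J$.

Near $a=4J$ we have $\int_0^1\mathbf e\mathbf e^Tdt\ge I/C$, uniformly in the initial phase and in $l$. For small $g$, every solution therefore turns through at least $gT/C$ in a period. This gives $g_j^+\le C/s$ for large $s$. Only finitely many $l$ in the compact set remain, and each has finite $\gc$. This proves (i).

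\emph{The first gap.} We may assume $l>0$, since $c(\Omega t)$ is unchanged under $(l,\kappa)\to(-l,-\kappa)$. For small $\kappa\ne0$ all stationary points are nondegenerate. The local maxima lie near $t_i=(\pi/2+2\pi i)/l$, $0\le i<r$, and have heights
\[
\frac1l+\frac{\kappa\cos t_i}{1-l^2}+O(\kappa^2).
\]
The $t_i$ are distinct modulo $2\pi$. So the greatest height is attained either once, or at two points with equal $\cos t_i$.

Take $j=1$ and this height in Eq.~(\ref{cancel}). A single term cannot vanish. Two terms have equal amplitudes in the limit $\kappa\to0$, so they can cancel only if their times differ by $\pi s$. That requires $r$ even and $s$ odd, and then $\cos t_i=0$. But $t_i=\pi s(1+4i)/2r$ is not an odd multiple of $\pi/2$ when $r$ is even and $s$ is odd.

The first gap is thus not identically closed for small $\kappa\neq0$. By analyticity it is identically closed only for a discrete set of $\kappa$. We exclude the union of these sets over all rational $l$. Then
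\begin{equation}\label{exact}
\gc=\inf_{0<a\le4J}g_1^-(a).
\end{equation}

\emph{The limit.} The flow at $l_0$ is uniquely ergodic. For $r/s$ near $l_0$, the average of $\xi\xi^T$ over a long fixed time is therefore close to $I$, uniformly in the phase and in $a\in[0,4J]$. With $\lambda=x/s$ and $x$ bounded, every solution of Eq.~(\ref{norm}) then turns through $2\pi x+o(1)$ in a period. The turning angle increases with $\lambda$, so $s\,\zeta(a)g_1^-(a)\to1/2$ uniformly in $a$. Equation~(\ref{exact}) now gives Eq.~(\ref{limit}).
\end{proof}

If $\beta$ has a zero in $[0,4J/\omega]$, the limit in Eq.~(\ref{limit}) is exactly $\omega/2$. As $J/\omega\to0$, it is asymptotic to
\[
\frac{\omega^2}{8\sqrt2\,J}\left[\sum_m\frac{\mathcal J_m(K/\omega)^2}{(l_0+m)^2}\right]^{-1/2}.
\]

\subsection{Irrational ratios}

\begin{theorem}\label{irr}
Let $l$ be any irrational number, and let $K\neq0$, $J>0$, $\omega>0$ and $q_0>0$. The set of real $g$ for which no mode $0<q<q_0$ is unstable has a closure of zero logarithmic capacity, and hence of Hausdorff dimension zero. In particular, $\gc=0$.
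\end{theorem}

\begin{proof}
Suppose that the closure has positive capacity. We reach a contradiction in four steps.

\emph{Step 1: $\Gamma$ vanishes in a real neighborhood of $(a,\lambda)=(0,0)$.}
There is a compact set $F\subset(-X,X)\setminus\{0\}$ of positive capacity in which the numbers $x=1/g$, with $g$ in the set of the theorem, are dense. Use $z=\zeta(a)$ as a local coordinate at $a=0$. By (H3) and evenness, $\Gamma$ vanishes on the line $z=x\lambda$ for each such $x$ and all small real $\lambda$, uniformly in $x$.

Let $\Psi(x,y)$ be the value of $\Gamma$ at $z=x\eta y$, $\lambda=\eta y$. Take $D'=\{|x|<X\}$ and $D=\{|x|<2X\}$. For small $\eta>0$, (H2) gives hypotheses (a) and (b) of Lemma~\ref{cont}, and we have just checked (c).

Again by (H2), for small $|z|$ and small $\lambda$ in the sector $\Im\lambda>|\lambda|/2$, we can write
\[
\Gamma=\Im w,\qquad w=\sum_{j\ge0}z^jw_j(\lambda).
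\]
Since $\Gamma$ is bounded, each $w_j$ with $j\ge1$ is bounded in the sector.

Lemma~\ref{cont} extends $w(x\lambda,\lambda)$ holomorphically to $|x|<X$, $|\lambda|<2\epsilon\eta$. So $\lambda^jw_j(\lambda)$ extends holomorphically, and it is bounded by $C(X/2)^{-j}$ on $|\lambda|=\epsilon\eta$. Boundedness in the sector excludes a pole of $w_j$ at $0$. The maximum principle then gives $|w_j|\le C(X\epsilon\eta/2)^{-j}$ for $|\lambda|\le\epsilon\eta$.

Hence $w$ is holomorphic near $(0,0)$. It is real at real points with $|z|<X|\lambda|$, and therefore at all real points. Using (H1) as at the end of Lemma~\ref{cont}, we obtain $a_1\in(0,\sigma/2)$ such that
\begin{equation}\label{rect}
\Gamma(a,\lambda)=0\qquad\text{for real }|a|,|\lambda|\le a_1 .
\end{equation}

\emph{Step 2: there is an instability at large $a$.}
Take $Q$ large, and let $A$ and $k_0=jk_*$ be given by Lemma~\ref{four}(ii). Apply Lemma~\ref{nf} directly to Eq.~(\ref{rot}) at $a=A$. Here $g$ takes the place of $\lambda$, $b_0=0$, $b_\pm=E^{\pm1}$, and $k_0$ is the exceptional mode. The lemma applies for real $g$ with $|2g+k_0\cdot\Omega|\le\gamma/2$, with $\varepsilon=CQ^{-1/3-\delta}$.

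Since $\varepsilon^3\ln^{10}Q=o(1/Q)$, we get $|\Delta_+|\ge1/(CQ)$. Since $W-g=o(\gamma)$, we can choose $g$ so that $2W=-k_0\cdot\Omega$. Then $e^{iWt\sigma_3}V$ obeys a constant-coefficient equation with growth rates $\pm|g\Delta_+|$, up to an error $o(|g\Delta_+|)$. It has an exponentially growing solution for every initial phase. Thus
\begin{equation}\label{gap}
\Gamma(A,\lambda_0)>0\qquad\text{for some real }\lambda_0\text{ with }|\lambda_0|<M\nu .
\end{equation}

\emph{Step 3: stability propagates to $a=A$ between resonances.}
By the $\gamma$-separation, we can choose $R\in[M\nu,M\nu+\gamma]$ such that $2R$ is at least $\gamma/2$ from every $k\cdot\Omega$ with $|k|\le N$. For large $Q$ we have $R+\gamma<a_1$. We work in the complex region
\[
|\lambda-R|<\gamma/8,\qquad|\Im a|<\sigma,\qquad|\Re a|<A+1 .
\]
There $P$ is bounded for $|\Im\theta_{1,2}|\le1/Q$, so $|P|_*\le C$.

Split $P=P_{\rm low}+P_{\rm high}$ at $|k|=Q^{1/10}$. We claim that $|P_{\rm high}|_*\le CQ^{-\delta}$. For $|a|\ge Q^{1/20}$ this is Lemma~\ref{four}(i). For $|a|\le Q^{1/20}$, $P$ is bounded for $|\Im\theta_{1,2}|\le Q^{-1/20}$, and so $|P_{\rm high}|_*=O(Q^{-\infty})$.

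Let $Y$ be the mean-zero solution of $i\partial Y=\lambda P_{\rm low}$. Equation~(\ref{div}) gives
\[
\|Y\|\le C\sum_{0<|k|\le Q^{1/10}}(|k|/Q)^{1/2}\le CQ^{-1/4}.
\]
Conjugation by $e^Y$ replaces $P$ in Eq.~(\ref{P}) by $P_{\rm high}+O(\|Y\|)$ in the norm $|\cdot|_*$. It preserves tracelessness, and for real parameters it preserves the reality conditions of Lemma~\ref{nf}.

That lemma now applies with no exceptional mode. It gives a holomorphic function $W(a,\lambda)=\lambda+o(\gamma)$, real at real points. Applying Eq.~(\ref{nform}) to the form $|V_1|^2-|V_2|^2$ shows that
\begin{equation}\label{hyp}
(a,\lambda)\text{ is hyperbolic whenever }|\Im W|>\nu Q^{-3}.
\end{equation}
By Rouch\'e's theorem, $(a,W)$ are holomorphic coordinates for $|W-R|<\gamma/16$. For real $a$, $\Im W$ and $\Im\lambda$ have the same sign.

Put $\eta=\nu Q^{-2}$. Suppose that $\Gamma=0$ for $a\in[a_0-a_1,a_0]$ and real $W$ with $|W-R|<b$, where $b\le\gamma/16$. For each real $W_0$ with $|W_0-R|<b-4\eta$, apply Lemma~\ref{cont} with
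\[
x=a,\qquad y=(W-W_0)/\eta,\qquad F=[a_0-a_1,a_0].
\]
Take for $D$ and $D'$ the discs of radii $\sigma$ and $\sigma/2$ about $a_0$. The number $\epsilon$ is then independent of $a_0$ and $Q$. Hypothesis (a) follows from Eq.~(\ref{hyp}), and (b) from (H1). We conclude that $\Gamma=0$ for $a\in[a_0,a_0+a_1]$ and real $W$ with $|W-R|<b-4\eta$.

Equation~(\ref{rect}) starts this induction at $a_0=0$ with $b=\gamma/16$. We reach $A$ after $O(Q)$ steps. The total loss in $b$ is $O(\nu/Q)=o(\gamma)$, so the point $\lambda=R$ stays inside the interval.

Lemma~\ref{cont} therefore provides a holomorphic function $w$ near each point $(a,R)$ with $0\le a\le A$. It is real at real points, and $\Im w=\Gamma$ for real $a$ and $\Im\lambda>0$. By evenness, the same holds near $(a,-R)$.

\emph{Step 4: the contradiction.}
For real $a$ and nonreal $\lambda$, put
\[
f(a,\lambda)=2i\operatorname{sgn}(\Im\lambda)\,\partial_\lambda\Gamma(a,\lambda),
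\]
where $\partial_\lambda$ is the complex derivative. By (H1), $f$ is holomorphic in $\lambda$ and jointly real analytic. By Step 3 it continues as $\partial_\lambda w$ through $\lambda=\pm R$, with the same properties. Hence the moments
\[
I_m(a)=\oint_{|\lambda|=R}\lambda^mf(a,\lambda)\,d\lambda,\qquad m=0,1,2,\dots,
\]
are real analytic on $0\le a\le A$.

For $a\le a_1$, Eq.~(\ref{rect}) and reflection show that $f$ is holomorphic in the whole disc, so $I_m(a)=0$. By analyticity, $I_m(A)=0$ for all $m$. Thus $f(A,\cdot)$ has no negative Laurent coefficients and extends holomorphically to $|\lambda|\le R$.

This extension is real on the axis near $R$, and therefore on the whole diameter. Let $w$ be a primitive that is real on the diameter. In the upper half-disc $\Gamma(A,\lambda)-\Im w$ is constant, and it tends to zero at $\lambda=R$. So $\Gamma(A,\lambda)=|\Im w|$ off the axis. The sub-mean-value inequality gives $\Gamma(A,\lambda)=0$ on $(-R,R)$, which contradicts Eq.~(\ref{gap}).
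\end{proof}

The large value $A$ is only an auxiliary parameter in the proof. The unstable modes of Theorem~\ref{irr} are physical modes of arbitrarily long wavelength. The condition $K\ne0$ cannot be dropped. For $K=0$ the equations have period $2\pi/|d|$, and the turning-angle argument gives $\gc\ge|d|/4$.

\section{Summary}\label{sec:sum}

For non-integer $l=d/\omega$ and $K\ne0$, the critical interaction is positive if and only if $l$ is rational. At $l=r/s$ it is of order $\omega/s$, with the limiting constant given by Eq.~(\ref{limit}). The half-integer resonances of Ref.~\cite{Hui} are the case $s=2$ of this hierarchy. Between them $\gc(l)$ is not a smooth background: by Theorems~\ref{rat} and~\ref{irr}, it is discontinuous at every rational point, and it is zero and continuous at every irrational point. At irrational $l$, increasing $\omega$ never restores a stable interval of interactions.

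These statements concern linear stability on the infinite lattice over unlimited times. We give no lower bound on the growth rates, which we expect to be very small at weak interaction. The results are therefore compatible with the stability seen on finite numerical grids~\cite{Hui} and over experimental times~\cite{Cruickshank}. Two exceptional sets remain. We have not shown that the capacity-zero set of $g$ in Theorem~\ref{irr} reduces to $g=0$, or that the countable set of amplitudes in Theorem~\ref{rat}(ii) can be removed. Neither affects the classification of the ratios with $\gc>0$.

\end{document}
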